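\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\blup}{\mathrm{Blup}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tA}{\widetilde{A}}

\title{The blowup of Lie algebroid transversals by a Mayer--Vietoris argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

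\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sch\"u\ss ler's generalisation of the Mazzeo--Melrose theorem, which describes the cohomology of the real projective blowup of a Lie algebroid along a transversal of any codimension. Beyond the normal form around a transversal, the proof uses only the Poincar\'e lemma and Mayer--Vietoris sequences. In even codimension we show that the cohomology of the blowup is the cohomology of the complement of the transversal plus a residue term. Sch\"u\ss ler's long exact sequence then comes from the ordinary sequence of the complement.
\end{abstract}

\tableofcontents

\section{Introduction}

The real projective blowup $p\colon\blup(M,N)\to M$ is the smooth counterpart of the blowup of algebraic geometry. It leaves the complement of a closed submanifold $N\subseteq M$ unchanged and inserts the bundle $\pi_\PP\colon\PP\to N$ of normal lines. For a Lie algebroid $A\Rightarrow M$ with a Lie subalgebroid $B\Rightarrow N$, Debord and Skandalis \cite{DS} constructed a Lie algebroid $\blup(A,B)$ over $\blup(M,N)$, and a blow-down morphism $p_A\colon\blup(A,B)\to A$ covering $p$. The hypersurface case goes back to \cite{GL}, and \cite{Obs} gives a detailed account.

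Sch\"u\ss ler \cite{Sch} studied the map that $p_A$ induces in cohomology. His main result concerns the case in which $N$ is transverse to the anchor $\rho$ and $B=\rho^{-1}(TN)$. The purpose of this paper is to give a simpler proof of it. No compactness or orientability is assumed.

\begin{itheorem}[The blowup of transversals \cite{Sch}]\label{thm:main}
Let $A\Rightarrow M$ be a Lie algebroid and $\iota\colon N\hookrightarrow M$ a closed transversal of codimension $k\geq1$. Write $\pi_\PP^!A$ for the pullback of $A$ along $\iota\circ\pi_\PP$.
\begin{enumerate}
\item For odd $k$ there is an isomorphism
\[
\HH^\bullet(\blup(A,\iota^!A))\cong\HH^\bullet(A)\oplus\HH^{\bullet-1}(\iota^!A)
\]
that turns $p_A^*$ into the inclusion of the first summand.
\item For even $k$ there are a tubular neighbourhood $E\to N$ and a long exact sequence
\[
\cdots\to\HH^\bullet(A)\xrightarrow{p_A^*}\HH^\bullet(\blup(A,\iota^!A))\to
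\HH^{\bullet+1}_\cv(A_E)\oplus\HH^{\bullet-1}(\pi_\PP^!A)\xrightarrow{g}\HH^{\bullet+1}(A)\to\cdots.
\]
Here $\HH_\cv$ is cohomology with compact vertical supports, and $g(\xi,\zeta)=i(\xi)$, where $i$ is extension by zero.
\end{enumerate}
\end{itheorem}

For $A=TM$ and $k=1$ this is the Mazzeo--Melrose decomposition of b-cohomology \cite{Mel,GMP,MO}.

The proof in \cite{Sch} analyses the cokernel of the pullback of forms. It localises this cokernel by a theorem on flat forms. It then computes it using the Serre spectral sequence of \cite{MS}, together with a Thom isomorphism and a Gysin sequence for Lie algebroids. Our proof needs none of these. The main change is that in even codimension we compare the blowup with $M\setminus N$ instead of $M$. This also gives a direct sum decomposition that is not stated in \cite{Sch}.

\begin{itheorem}[Even codimension and the complement]\label{thm:even}
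In the setting of Theorem~\ref{thm:main}, let $k$ be even. There is an isomorphism
\[
\HH^\bullet(\blup(A,\iota^!A))\cong\HH^\bullet(A_{M\setminus N})\oplus\HH^{\bullet-1}(\pi_\PP^!A)
\]
that turns $p_A^*$ into restriction to $M\setminus N$, with values in the first summand.
\end{itheorem}

Both theorems come from one fact. Of the two maps
\[
S^{k-1}\longrightarrow\R\PP^{k-1}\longrightarrow\mathrm{pt},
\]
the first induces an isomorphism in de Rham cohomology when $k$ is even, and the second does so when $k$ is odd. Up to homotopy, these are the maps $M\setminus N\to\blup(M,N)\to M$ on a normal slice to $N$. A Mayer--Vietoris argument passes from the slice to the whole Lie algebroid. The remaining summand is the residue along $\PP$, which we read off in polar coordinates.

Several ingredients are borrowed. As in \cite{Sch}, we start from the normal form of Bursztyn, Lima and Meinrenken \cite{BLM}. The intermediate Lie algebroid $p^!A$ and the decomposition in Theorem~\ref{thm:steps}(1) are Sch\"u\ss ler's, and the splitting by a logarithmic form is that of \cite{Mel,MO}. The comparison with the complement follows Cavalcanti and Gualtieri, who proved a formula of the same shape as Theorem~\ref{thm:even} for the elliptic tangent bundle in codimension two \cite[Theorem 1.8]{CG}, modelled in turn on \cite{Gro}. The Mayer--Vietoris argument is that of Bott and Tu \cite[\S5]{BT}.

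\subsubsection*{Organization of the paper}

Section~\ref{sec:pullbacks} fixes notation and proves two standard lemmas, and Section~\ref{sec:blowup} recalls the definition of the blowup. Theorems~\ref{thm:main} and~\ref{thm:even} are proved in Section~\ref{sec:transversals}. The Appendix, on which these proofs do not depend, recovers two accompanying results of \cite{Sch}: the description of the middle arrow by fibre integration, and the locality of $p_A^*$ for arbitrary Lie subalgebroids.

\section{Lie algebroids and pullbacks}\label{sec:pullbacks}

Manifolds are Hausdorff and second countable, and submanifolds are embedded. For a Lie algebroid $A\Rightarrow M$ we write $(\Omega^\bullet(A),\dd)$ for its complex of forms, $\HH^\bullet(A)$ for its cohomology and $A_U$ for its restriction to an open set $U$. See \cite{Mac} for background.

\subsection{Pullbacks of Lie algebroids}

The pullback of $A$ along a map $\phi\colon Y\to M$ transverse to the anchor is
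\[
\phi^!A=\{(a,w)\in A\times TY:\rho(a)=T\phi(w)\}\Rightarrow Y.
\]
Pullback is compatible with composition, and the pullback along a projection $M\times F\to M$ is the product $A\times TF$. If $f\colon X\to Y$ is such that $\phi\circ f$ is also transverse to the anchor, then $(a,w)\mapsto(a,Tf(w))$ is a morphism $(\phi\circ f)^!A\to\phi^!A$. We write $f^*$ for the induced map on forms and on cohomology. If $f$ is a double cover, $f^*$ identifies the forms on $\phi^!A$ with the forms upstairs that are invariant under the deck involution.

\subsection{Cohomology of products}

Let $C$ be a Lie algebroid and $I\subseteq\R$ an open interval. A form on $C\times TI$ is uniquely $\omega=\alpha_t+\dd t\wedge\beta_t$, for smooth families $\alpha_t,\beta_t$ of forms on $C$, and
\[
\dd\omega=\dd_C\alpha_t+\dd t\wedge(\partial_t\alpha_t-\dd_C\beta_t).
\]
For $c\in I$, the fundamental theorem of calculus gives the Poincar\'e lemma
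\begin{equation}\label{eq:poincare}
\dd h_c\omega+h_c\dd\omega=\omega-\alpha_c,\qquad\text{where}\quad h_c\omega=\int_c^t\beta_s\,\dd s .
\end{equation}
Thus $\Omega^\bullet(C)\to\Omega^\bullet(C\times TI)$ is a quasi-isomorphism, that is, it induces an isomorphism in cohomology.

We call a presheaf $K$ of complexes on a manifold $Z$ a \emph{Mayer--Vietoris presheaf} if the usual sequence
\[
0\to K(U\cup U')\to K(U)\oplus K(U')\to K(U\cap U')\to0
\]
is exact for all open $U,U'\subseteq Z$. By partitions of unity, $U\mapsto\Omega^\bullet(C_{\phi^{-1}(U)})$ is such a presheaf for any Lie algebroid $C\Rightarrow Y$ and any smooth map $\phi\colon Y\to Z$.

\begin{lemma}\label{lem:mv}
Let $U_1,\dots,U_m$ be an open cover of $Z$. If a morphism of Mayer--Vietoris presheaves is a quasi-isomorphism on every intersection of one or more of the $U_i$, then it is a quasi-isomorphism on $Z$.
\end{lemma}

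\begin{proof}
By induction on $m$, it is a quasi-isomorphism on $U=\bigcup_{i<m}U_i$ and on $U\cap U_m=\bigcup_{i<m}(U_i\cap U_m)$. Apply the five lemma to the long exact sequences for $Z=U\cup U_m$.
\end{proof}

A cover is \emph{good} if all nonempty finite intersections of its members are diffeomorphic to Euclidean space. Compact manifolds have finite good covers \cite[Theorem 5.1]{BT}, and hence so do vector bundles over them.

\begin{lemma}\label{lem:kunneth}
Let $C$ be any Lie algebroid and $F$ a manifold with a finite good cover. The wedge product gives an isomorphism, natural in $F$,
\[
\HH^\bullet(C)\otimes\HH^\bullet(F)\cong\HH^\bullet(C\times TF).
\]
\end{lemma}

\begin{proof}
The wedge product $\Omega^\bullet(C)\otimes_\R\Omega^\bullet(U)\to\Omega^\bullet(C\times TU)$ is a morphism of Mayer--Vietoris presheaves on $F$, since $\otimes_\R$ is exact. The cohomology of its source is $\HH^\bullet(C)\otimes\HH^\bullet(U)$. If $U\cong\R^n$, the inclusion of $\Omega^\bullet(C)$ into either side is a quasi-isomorphism, by $n$ applications of \eqref{eq:poincare}. Now use Lemma~\ref{lem:mv}.
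\end{proof}

For $C$ of rank zero this argument appears in \cite[Proposition 2.5]{Mei}. See \cite{JM,Wal} for more on homotopy invariance and K\"unneth formulas for Lie algebroids.

\section{Blowup of Lie algebroids}\label{sec:blowup}

Let $N\subseteq M$ be a closed submanifold of codimension $k\geq 1$. Choose a tubular neighbourhood $\pr\colon E\to N$, regarded both as a vector bundle and as an open subset of $M$. Choose a fibre metric, with unit sphere bundle $\pi_\Sph\colon\Sph\to N$. The blowup $\tM=\blup(M,N)$ is obtained by gluing $M\setminus N$ to
\[
\LL=(\Sph\times\R)\big/\big((v,t)\sim(-v,-t)\big)
\]
along $\{t\neq0\}$, by means of the blow-down map $p[v,t]=tv$. Thus $\LL=p^{-1}(E)$ is the tautological line bundle over $\PP=\{t=0\}=\Sph/\pm$. We identify $\tM\setminus\PP$ with $M\setminus N$.

Let $B\Rightarrow N$ be a Lie subalgebroid of $A\Rightarrow M$. The Lie algebroid $\tA=\blup(A,B)\Rightarrow\tM$ and the morphism $p_A\colon\tA\to A$ over $p$ are characterised by two properties, which we take as the definition (see \cite{DS} and \cite[Section 5.4]{Obs}).
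\begin{enumerate}
\item[(B1)] Over $M\setminus N$, the morphism $p_A$ identifies $\tA$ with $A$.
\item[(B2)] Every section of $A$ that takes values in $B$ along $N$ extends from $M\setminus N$ to a smooth section of $\tA$. These extensions span every fibre of $\tA$.
\end{enumerate}

\section{Blowups of transversals}\label{sec:transversals}

In this section $\iota\colon N\hookrightarrow M$ is a closed transversal, so that $TN+\rho(A)=TM$ along $N$, and $B=\iota^!A=\rho^{-1}(TN)$. The maps $p$ and $\iota\circ\pi_\PP$ are transverse to the anchor, because at points of $\PP$ the images of their differentials contain $TN$. Hence $p^!A$ and $\pi_\PP^!A=\pi_\PP^!B$ are defined. We use the following normal form.

\begin{theorem}[{\cite[Section 4]{BLM}}]\label{thm:normalform}
There are a tubular neighbourhood $\pr\colon E\to N$ and an isomorphism of Lie algebroids $A_E\cong\pr^!B$ over the identity of $E$.
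\end{theorem}

The isomorphism preserves anchors, and therefore $B$. Composing with the pullback of an automorphism of $B$, we take it to be the identity on $B$.

For extension by zero to make sense when $N$ is not compact, we require that
\begin{equation}\label{eq:thin}
\pr(Q\cap E)\text{ is relatively compact in }N\text{ for every compact }Q\subseteq M.
\end{equation}
To arrange this, take a proper function $u\colon M\to\R$, shrink $E$ to an open disc bundle on which $|u-u\circ\pr|<1$, and rescale the discs to full fibres. This does not change $\pr$, so it preserves the normal form. From now on $E$ is any neighbourhood as in Theorem~\ref{thm:normalform} that satisfies \eqref{eq:thin}.

Call a form over $E$ or over $E\setminus N$ \emph{vertically bounded} if, over each compact subset of $N$, it vanishes at all vectors of sufficiently large norm. The vertically bounded forms on $A_E$ make up the complex $\Omega^\bullet_\cv(A_E)$ of forms with compact vertical support. By \eqref{eq:thin}, the points of a compact set $Q\subseteq M$ at which a vertically bounded form is nonzero lie in a compact subset of $E$. Such a form therefore extends smoothly by zero across $M\setminus E$.

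Theorems~\ref{thm:main} and~\ref{thm:even} follow from three statements, which we prove in the next three subsections.

\begin{theorem}\label{thm:steps}
Let $j\colon M\setminus N\hookrightarrow\tM$ be the inclusion.
\begin{enumerate}
\item There is an isomorphism of complexes $\Omega^\bullet(\tA)\cong\Omega^\bullet(p^!A)\oplus\Omega^{\bullet-1}(\pi_\PP^!B)$ under which $p_A^*=(p^*,0)$.
\item The following maps are isomorphisms:
\begin{align*}
&p^*\colon\HH^\bullet(A)\to\HH^\bullet(p^!A)\quad\text{and}\quad\pi_\PP^*\colon\HH^\bullet(B)\to\HH^\bullet(\pi_\PP^!B)&&\text{if $k$ is odd,}\\
&j^*\colon\HH^\bullet(p^!A)\to\HH^\bullet(A_{M\setminus N})&&\text{if $k$ is even.}
\end{align*}
\item Restriction to $M\setminus N$ fits into a long exact sequence
\[
\cdots\to\HH^\bullet(A)\to\HH^\bullet(A_{M\setminus N})\xrightarrow{\delta}\HH^{\bullet+1}_\cv(A_E)\xrightarrow{i}\HH^{\bullet+1}(A)\to\cdots.
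\]
\end{enumerate}
\end{theorem}

Since $M\setminus N$ is dense in $M$ and in $\tM$, we regard $\Omega^\bullet(A)$, $\Omega^\bullet(p^!A)$ and $\Omega^\bullet(\tA)$ as subcomplexes of $\Omega^\bullet(A_{M\setminus N})$. Then $p^*$ and $p_A^*$ are inclusions. We also fix an even function $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and write $\chi$ as well for the smooth function $x\mapsto\chi(|x|)$ on $E$, extended by zero to $M$.

\subsection{Splitting off the residue}

Put $C=\pi_\Sph^!B$. Since $\pr(tv)=\pi_\Sph(v)$, the normal form shows that the lift of $p^!A$ to the double cover $\Sph\times\R$ of $\LL$ is $C\times T\R$. Let $T^b\R$ be the b-tangent bundle of $(\R,0)$, with frame $t\partial_t$ and dual frame $\dd t/t$.

\begin{lemma}\label{lem:polar}
The lift of $\tA$ to $\Sph\times\R$ is $C\times T^b\R$, by an identification that extends the one given by \textup{(B1)} on $\{t\neq0\}$.
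\end{lemma}

\begin{proof}
The claim is local on $N$. In an orthonormal trivialisation $E_V=V\times\R^k$, with fibre coordinate $x$, we have $A=B_V\times T\R^k$. A section takes values in $B$ along $N$ exactly when its second component vanishes at $x=0$. By Hadamard's lemma these are the sections $(b,Lx)$, where $L$ is a smooth matrix-valued function. In polar coordinates $x=tv$, such a section becomes
\[
\big(b,\ Lv-\langle Lv,v\rangle v,\ \langle Lv,v\rangle\,t\partial_t\big),
\]
which is a smooth section of $B_V\times TS^{k-1}\times T^b\R$. At any one point the values of $b$ and of $Lv\in\R^k=T_vS^{k-1}\oplus\R v$ are arbitrary, so these sections span every fibre. By (B2) they also span every fibre of the lift of $\tA$. The two bundles therefore have the same smooth sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}(1)]
By Lemma~\ref{lem:polar}, the forms on $\tA$ over $\LL$ are the expressions
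\[
\omega=\alpha_t+\beta_t\wedge\frac{\dd t}{t}
\]
that are invariant under $(v,t)\mapsto(-v,-t)$, where $\alpha_t,\beta_t$ are smooth families in $\Omega^\bullet(C)$. The forms on $p^!A$ are those for which $\beta_t/t$ is smooth, that is, $\beta_0=0$. As $\dd t/t$ is invariant, the \emph{residue} $\beta_0$ is invariant under $v\mapsto-v$, and so it is a form on $\pi_\PP^!B$.

The form $\vartheta=\chi(t)\,\dd t/t$ is closed, invariant and vertically bounded. For $\beta\in\Omega^\bullet(\pi_\PP^!B)$, viewed as a constant family, $\beta\wedge\vartheta$ thus extends by zero to a form on $\tA$ with residue $\beta$. Hence
\[
\Omega^\bullet(p^!A)\oplus\Omega^{\bullet-1}(\pi_\PP^!B)\to\Omega^\bullet(\tA),\qquad(\eta,\beta)\mapsto\eta+\beta\wedge\vartheta,
\]
is a chain map with inverse $\omega\mapsto(\omega-\beta_0\wedge\vartheta,\ \beta_0)$. It carries $(p^*,0)$ to $p_A^*$, since $p^*$ and $p_A^*$ are inclusions.
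\end{proof}

\subsection{From a normal slice to the Lie algebroid}

\begin{proof}[Proof of Theorem~\ref{thm:steps}(2)]
Each of the three maps is induced by a map $f\colon X\to Y$ of manifolds over $M$, where $X$ and $Y$ carry the pullbacks of $A$. The table lists $f$ and its counterpart $f_0\colon X_0\to Y_0$ for the pair $(\R^k,\{0\})$. Here $\LL_0$ is the tautological line bundle over $\R\PP^{k-1}$.
\[
\begin{array}{c|c|c|c}
k&f&f_0&f_0\text{ up to homotopy}\\ \hline
\rule{0pt}{2.8ex}\text{odd}&p\colon\tM\to M&\LL_0\to\R^k&\R\PP^{k-1}\to\mathrm{pt}\\
\text{odd}&\pi_\PP\colon\PP\to N&\R\PP^{k-1}\to\{0\}&\R\PP^{k-1}\to\mathrm{pt}\\
\text{even}&j\colon M\setminus N\to\tM&\R^k\setminus\{0\}\to\LL_0&S^{k-1}\to\R\PP^{k-1}
\end{array}
\]
The de Rham cohomology of $\R\PP^{k-1}$ is the part of $\HH^\bullet(S^{k-1})$ fixed by the antipodal map, which acts on reduced cohomology by $(-1)^k$. So in each row $f_0^*$ is an isomorphism in cohomology. Both $X_0$ and $Y_0$ have finite good covers, being diffeomorphic to vector bundles over compact manifolds.

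Taking forms over the preimages of open sets $U\subseteq M$, we regard $f^*$ as a morphism of Mayer--Vietoris presheaves on $M$. It is a quasi-isomorphism on open sets of two kinds.
\begin{enumerate}
\item[(a)] $U\subseteq M\setminus N$. Over $U$ the map $f$ is a diffeomorphism (of empty sets, in the second row).
\item[(b)] $U=E_V$, where $V\subseteq N$ is open and $E_V$ is trivial. Over $U$ we have $f=\id_V\times f_0$. By the normal form, the morphism of pullback Lie algebroids is
\[
\id\times Tf_0\colon B_V\times TX_0\to B_V\times TY_0 .
\]
By Lemma~\ref{lem:kunneth} it induces the isomorphism $\id\otimes f_0^*$ in cohomology.
\end{enumerate}
Finitely many open sets $V_1,\dots,V_m$ over which $E$ is trivial cover $N$. (Realise $E$ as a subbundle of some $N\times\R^n$; every fibre projects isomorphically onto one of the coordinate $k$-planes.) The sets $M\setminus N,E_{V_1},\dots,E_{V_m}$ cover $M$, and each of their intersections is of kind (a) or (b). Lemma~\ref{lem:mv} finishes the proof.
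\end{proof}

The assertion about $\pi_\PP^*$ is also a special case of a theorem of Crainic \cite[Theorem 2]{Cra}, reproved in \cite{Mei}.

\subsection{The sequence of the complement}

\begin{proof}[Proof of Theorem~\ref{thm:steps}(3)]
Let $K^\bullet\subseteq\Omega^\bullet(A_{M\setminus N})$ be the subcomplex of vertically bounded forms over $E\setminus N$, extended by zero. Over $E\setminus N=\Sph\times(0,\infty)$ we have $A=C\times T(0,\infty)$. Elements of $K^\bullet$ vanish for large $t$, locally uniformly over $N$. Hence \eqref{eq:poincare} applies with $c=\infty$ and $\alpha_\infty=0$, and $h_\infty$ preserves $K^\bullet$. So $K^\bullet$ is acyclic.

Inside $\Omega^\bullet(A_{M\setminus N})$ we have
\[
\Omega^\bullet(A)\cap K^\bullet=\Omega_\cv^\bullet(A_E),\qquad\Omega^\bullet(A)+K^\bullet=\Omega^\bullet(A_{M\setminus N}).
\]
The first equality holds by definition, and the second because $\omega=(1-\chi)\omega+\chi\omega$. The diagonal and difference maps therefore form a short exact sequence
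\[
0\to\Omega^\bullet_\cv(A_E)\to\Omega^\bullet(A)\oplus K^\bullet\to\Omega^\bullet(A_{M\setminus N})\to0 .
\]
As $K^\bullet$ is acyclic, its long exact sequence is the one claimed, with $\delta[\omega]=[-\dd\chi\wedge\omega]$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:even}}

By Theorem~\ref{thm:steps}(1),
\[
\HH^\bullet(\tA)\cong\HH^\bullet(p^!A)\oplus\HH^{\bullet-1}(\pi_\PP^!B),\qquad p_A^*=(p^*,0).
\]
If $k$ is odd, Theorem~\ref{thm:steps}(2) identifies the summands with $\HH^\bullet(A)$ and $\HH^{\bullet-1}(B)$ through $p^*$ and $\pi_\PP^*$. This is Theorem~\ref{thm:main}(1).

If $k$ is even, $j^*$ identifies the first summand with $\HH^\bullet(A_{M\setminus N})$, and $j^*p^*$ is restriction to $M\setminus N$. This is Theorem~\ref{thm:even}. In the sequence of Theorem~\ref{thm:steps}(3), now add $\HH^{\bullet-1}(\pi_\PP^!B)$ to the source and the target of $\delta$, and replace $\delta$ by $\delta\oplus\id$. The sequence remains exact, and by Theorem~\ref{thm:even} it is the sequence of Theorem~\ref{thm:main}(2). \qed

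\begin{remark}[de Rham cohomology]
For $A=TM$ every submanifold is a transversal and $p^!A=T\tM$. So Theorem~\ref{thm:steps}(2) says that $\HH^\bullet(\blup(M,N))$ is $\HH^\bullet(M)$ for odd $k$ and $\HH^\bullet(M\setminus N)$ for even $k$.
\end{remark}

\begin{remark}[Independence of choices]
The decomposition of $\HH^\bullet(\tA)$ is canonical. Its second summand sends $[\beta]$ to $[\hat\beta\wedge\dd\ell]$. Here $\hat\beta$ is a closed form on $p^!A$ extending $\beta$ to a neighbourhood of $\PP$, and $\ell$ is a function supported in that neighbourhood, smooth off $\PP$, with $\ell-\log|t|$ smooth near $\PP$. The last condition is independent of $E$ and of the metric, since $t$ is locally a defining function of $\PP$. Two choices of $\ell$ differ by a smooth function and give the same class, so the support of $\ell$ can be taken arbitrarily close to $\PP$. Near $\PP$, two choices of $\hat\beta$ differ by some $\dd\gamma$, by \eqref{eq:poincare} with $c=0$ (note that $h_0$ preserves invariant forms). Finally, $\dd\gamma\wedge\dd\ell=\dd(\gamma\wedge\dd\ell)$ is exact.
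\end{remark}

\appendix
\section{Further properties of the blow-down map}

\subsection{Integration along fibres}

Let $k$ be even. In \cite[Section 5]{Sch} the arrow $\HH^\bullet(p^!A)\to\HH_\cv^{\bullet+1}(A_E)$ is restriction to $\PP$, followed by fibre integration and the Thom isomorphism. We check that our arrow $\delta\circ j^*$ is twice this map. The factor does not affect exactness.

A local orientation of $E$ orients the fibres of $\Sph$ (outward normal first) and, as $k$ is even, those of $\PP$. For $X=E,\Sph,\PP$, fibre integration $\int_X$ is defined as for ordinary forms: in a trivialisation $B_V\times TF$, integrate the part of top degree along $F$, written on the left. For $X=E$ we use vertically bounded forms. The result is a form on $B$ with values in the flat orientation bundle $o(E)$, and $\int_X$ commutes with $\dd$ up to sign by Stokes' theorem. The Thom isomorphism \cite{PPT,Sch} is the inverse of $\int_E$ in cohomology; we reprove its existence along the way.

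\begin{proposition}
The map $\int_E\colon\HH^\bullet_\cv(A_E)\to\HH^{\bullet-k}(B,o(E))$ is an isomorphism, and
\[
\int_E\delta j^*[\omega]=2\int_\PP[\omega|_\PP]\qquad\text{for all }[\omega]\in\HH^\bullet(p^!A).
\]
\end{proposition}

\begin{proof}
Since $\int_0^\infty\chi'(t)\,\dd t=-1$, every $\alpha\in\Omega^\bullet(C)$ satisfies
\begin{equation}\label{eq:radial}
\int_E(-\dd\chi\wedge\alpha)=\int_\Sph\alpha .
\end{equation}
Suppose that $E$ is trivial. By Lemma~\ref{lem:kunneth} and Theorem~\ref{thm:steps}(3) for $M=E$, the map $\delta$ identifies $\HH^{\bullet+1}_\cv(A_E)$ with the cokernel of the injection $\HH^\bullet(B)\to\HH^\bullet(B)\otimes\HH^\bullet(S^{k-1})$. This cokernel is mapped isomorphically to $\HH^{\bullet+1-k}(B)$ by $\int_\Sph$, so $\int_E$ is an isomorphism by \eqref{eq:radial}. The general case follows from Lemma~\ref{lem:mv} for the cover $V_1,\dots,V_m$ of $N$.

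For the formula, let $\alpha_0$ be the lift of $\omega|_\PP$ to $\Sph$. By \eqref{eq:poincare}, $\omega=\alpha_0+\dd h_0\omega$ over $\Sph\times\R$. Hence
\[
-\dd\chi\wedge\omega=-\dd\chi\wedge\alpha_0+\dd(\dd\chi\wedge h_0\omega),
\]
where $\dd\chi\wedge h_0\omega\in\Omega_\cv^\bullet(A_E)$. Now use \eqref{eq:radial} and $\int_\Sph\alpha_0=2\int_\PP\omega|_\PP$.
\end{proof}

\subsection{Flat forms and locality}

Polar coordinates also give a short proof of the locality theorem of \cite[Section 4]{Sch}. Let $B\Rightarrow N$ now be any Lie subalgebroid over a closed submanifold of codimension $k\geq1$, and let $\tA=\blup(A,B)$. Write $\Omega_N^\bullet(A)$ for the forms that are flat along $N$, that is, vanish there to infinite order. Put $J_N^\infty\Omega^\bullet(A)=\Omega^\bullet(A)/\Omega^\bullet_N(A)$, and use the same notation for $\tA$ and $\PP$.

\begin{theorem}[\cite{Sch}]
The map $p_A^*\colon\Omega_N^\bullet(A)\to\Omega_\PP^\bullet(\tA)$ is an isomorphism. Consequently
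\[
\frac{\Omega^\bullet(\tA)}{p_A^*\Omega^\bullet(A)}\cong\frac{J_\PP^\infty\Omega^\bullet(\tA)}{p_A^*J_N^\infty\Omega^\bullet(A)},
\]
and the map from $\HH^\bullet(\tA)$ to the cohomology of this quotient factors through restriction to any open neighbourhood of $\PP$.
\end{theorem}

\begin{proof}
The map $p_A^*$ preserves flatness, and it is injective by density. For surjectivity, work in local coordinates $(y,x)$ on $E$, with $x=tv$. Let $\mathcal F$ be the space of functions on $\{x\neq0\}$ which, as functions of $(y,v,t)$, extend smoothly and flatly across $t=0$. Flat functions of $(y,v,t)$ remain flat under differentiation and under division by $t$. As
\[
\partial_{x_i}=v_i\,\partial_t+t^{-1}(e_i-v_iv),
\]
where $e_i-v_iv$ is a smooth vector field on $S^{k-1}$, the space $\mathcal F$ is stable under all partial derivatives in $(y,x)$. Its elements extend continuously by zero to $x=0$, because $S^{k-1}$ is compact. By the mean value theorem on coordinate lines, these extensions are then smooth and flat along $N$.

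Let $\omega\in\Omega^n_\PP(\tA)$. For a local section $a$ of $A$, property (B2) shows that $ta=\sum_iv_i\,(x_ia)$ is a smooth section of the lift of $\tA$. Therefore
\[
\omega(a_1,\dots,a_n)=t^{-n}\,\omega(ta_1,\dots,ta_n)\in\mathcal F
\]
for all local sections $a_1,\dots,a_n$ of $A$, and $\omega$ comes from a flat form on $A$.

The quotient of jet spaces is $\Omega^\bullet(\tA)/(\Omega^\bullet_\PP(\tA)+p_A^*\Omega^\bullet(A))$, which gives the displayed isomorphism. The last claim holds because, by cutting off, the jet spaces are unchanged when $M$ is replaced by an open neighbourhood of $N$.
\end{proof}

\end{document}
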